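# Qubit–qudit Bell nonlocality that only many-outcome measurements reveal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that dichotomic measurements do not suffice to detect the Bell nonlocality of a qubit–qudit pair. We construct a spin $(\frac12-\frac32)$ state that has a local hidden-variable model for all projective and all two-outcome measurements, yet violates a Bell inequality with a single three-outcome generalized measurement. For every $d\ge6$ we then construct a nonlocal qubit–qudit state that requires $\lfloor(d-2)^2/4\rfloor+2$ outcomes, which is optimal up to a constant factor. This state becomes local under every channel that compresses the qudit to $d-1$ levels. All results are analytic and hold for any number of settings.

---

Bell inequalities certify that the correlations between two systems have no local hidden-variable (HV) description. As qudits become available in the laboratory, it is natural to ask what their extra levels add to such a test. The simplest setting is a qubit coupled to a qudit, as in molecular nanomagnets with an electronic spin $1/2$ and a large nuclear spin.

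Macedonio *et al.* [1] simulated a violation of the Clauser–Horne–Shimony–Holt (CHSH) inequality [2,3] on a $(\frac12-\frac32)$ pair in Yb(trensal), and left non-dichotomic tests as an open direction. Their target state was meant to be irreducible to two qubits. However, every pure qubit–qudit state is a two-qubit state up to a unitary on the qudit. Theirs has Schmidt weights $3/4$ and $1/4$, and its CHSH value $2.64575=\sqrt7$ is the two-qubit value. Moreover, Pironio's theorem [4], invoked there for the sufficiency of dichotomic measurements, only covers experiments in which one party has two binary settings.

Generalized measurements (POVMs) can increase the violation of a given inequality [5,6], and additional outcomes produce new correlations [7]. It is harder to show that they detect new nonlocal *states*, because all inequalities based on simpler measurements must be excluded at once. Nguyen and Gühne [8] proved that three outcomes detect more steerable states than two, and conjectured the analogue for Bell nonlocality. The corresponding question for POVMs and projective measurements arises from the models of Werner and Barrett [9]. Recent work [10] lists it as open and rules out an advantage for two-qubit Werner states.

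Here we answer both questions affirmatively in the $(\frac12-\frac32)$ system of Ref. [1]. We then determine, up to a constant factor, how many outcomes a qubit–qudit state can require.

***Bell inequality and family of states —*** Alice holds the qubit and has $K$ binary measurements with results $\alpha_k\in\{0,1\}$. Bob holds the qudit. He has a binary measurement with result $f$ and a second measurement with result $b\in\{1,\dots,K\}$. Up to relabeling, the inequality introduced in Ref. [4] is

$$I_K=P(f{=}1)-\sum_{k=1}^K P(\alpha_k{=}0,f{=}1)-\sum_{k=1}^K P(\alpha_k{=}1,b{=}k)\le0. \tag{1}$$

Indeed, a deterministic assignment with $f=1$ either has some $\alpha_k=0$ or has $\alpha_b=1$.

We split the qudit into $m$ levels $|0\rangle,\dots,|m-1\rangle$ and $n\in\{2,3\}$ *flag* levels $|\chi_j\rangle$, and consider

$$\rho_W=\frac1{\mathcal N}\Big(\tau+W\sum_{j=1}^n\Pi_j\otimes|\chi_j\rangle\langle\chi_j|\Big),\qquad \mathcal N=\operatorname{tr}\tau+nW. \tag{2}$$

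Here $\tau\ge0$ acts on $\mathbb C^2\otimes\mathbb C^m$. The $\Pi_j=(1+\mathbf s_j\cdot\boldsymbol\sigma)/2$ are pure qubit states whose Bloch vectors have equally spaced azimuths and a common $z$ component $h\in(0,1)$. For an effect $B$ of Bob, let $B'$ be its block on $\mathbb C^m$ and let $\omega(B)=\operatorname{tr}_B[\tau(1\otimes B')]$.

In the test, $\alpha_k=0$ corresponds to a pure state $\Pi_k$, the first $n$ being those of Eq. (2). Flag $j$ always gives $f=0$ and $b=j$, so the flags do not contribute to Eq. (1). If $Q$ is the effect of $f=1$ and $B_k$ that of $b=k$, then

$$\mathcal N I_K=\operatorname{tr}\Big[\omega(Q)\Big(1-\sum_{k=1}^K\Pi_k\Big)\Big]-\sum_{k=1}^K\operatorname{tr}[\omega(B_k)(1-\Pi_k)]. \tag{3}$$

A violation therefore survives for every $W$, while a large $W$ helps an HV model to simulate other measurements. Hiding nonlocality behind extra levels is familiar from erasure states [11] and detection-loophole models [12]. Here the flags are tuned so that they hide it only from selected measurements.

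We call a state *local for* given families of measurements if one HV model reproduces all of them simultaneously.

***A $(\frac12-\frac32)$ state that needs a three-outcome POVM —*** Take $m=n=2$, $r=10^{-2}$, $h=10^{-7}$, $\delta=h/2$, and

$$|\psi\rangle=\sqrt{\tfrac{1+r}2}\,|{\uparrow},0\rangle+\sqrt{\tfrac{1-r}2}\,|{\downarrow},1\rangle,\qquad \tau=(1-\delta)|\psi\rangle\langle\psi|+\tfrac\delta2\,1\otimes\psi_B, \tag{4}$$

where $\psi_A,\psi_B$ denote the reduced states of $|\psi\rangle$.

**Theorem 1.** *The state defined by Eqs. (2) and (4) violates $I_3\le0$. For all sufficiently large $W$, it is local when Alice uses any projective or two-outcome measurements and Bob uses any of the following:*

1. *projective measurements on $\mathbb C^4$;*
2. *two-outcome POVMs;*
3. *channels from $\mathbb C^4$ to a qubit, followed by arbitrary POVMs.*

To obtain the violation, set $\Pi_3=|{\uparrow}\rangle\langle{\uparrow}|$ and $q=(1-r)/(1-h)$. The operators $\varrho_1=q\Pi_1/2$, $\varrho_2=q\Pi_2/2$ and $\varrho_3=(1-q)\Pi_3$ sum to $\psi_A$. On $|\psi\rangle$, Bob prepares them with the POVM $B_k'=(\psi_A^{-1/2}\varrho_k\psi_A^{-1/2})^T$, written in the Schmidt basis [13]. With $Q=|1\rangle\langle1|$, Eq. (3) gives

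$$(1+2W)\,I_3=(1-\delta)\frac{h(1-r)}2-\delta\,\frac{3-r}4>\frac h{10}. \tag{5}$$

This POVM leaves Alice in three almost pure states, two of which coincide with the flag states. Appendices A and B construct a local model for all the measurements listed in the theorem.

***Extension to larger qudits —*** With a third flag we can allow arbitrary POVMs on the qubit.

**Theorem 2.** *Let $d\ge6$ and $d\le K\le\lfloor(d-2)^2/4\rfloor+2$. There is a state on $\mathbb C^2\otimes\mathbb C^d$ that violates $I_K\le0$, but is local when Alice uses arbitrary POVMs and Bob uses any of the following:*

1. *POVMs with at most $K-1$ outcomes;*
2. *channels from $\mathbb C^d$ to $\mathbb C^{d-1}$, followed by arbitrary POVMs.*

Every POVM on $\mathbb C^d$ is a mixture of POVMs with at most $d^2$ nonzero effects [14]. Hence $d^2$ outcomes always suffice, and the quadratic growth in Theorem 2 is optimal. For $d=6$, the full nuclear manifold of $^{173}$Yb, the theorem gives a state that requires a six-outcome readout.

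Set $n=3$, $m=d-3$, $N=K-3$ and $h=(1+2g)/3$, with $g>0$ small. In the basis $|{\uparrow}\rangle,|{\downarrow}\rangle$,

$$1-\Pi_1-\Pi_2-\Pi_3=\operatorname{diag}(-1-g,\ g). \tag{6}$$

Let $v(\xi)=(1,\xi,\dots,\xi^{m-1})^T$ and $\Gamma=\sum_{i=1}^Nv(\xi_i)v(\xi_i)^\dagger$, where the distinct complex numbers $\xi_i$ are chosen in Appendix C. Since $N\ge m$, $\Gamma$ is invertible. We take

$$\tau=\sum_{l=0}^{m-2}|\psi_l\rangle\langle\psi_l|+\delta\,1\otimes1_m,\qquad|\psi_l\rangle=|{\uparrow}\rangle\otimes\Gamma^{1/2}|l\rangle+\epsilon\,|{\downarrow}\rangle\otimes\Gamma^{1/2}|l+1\rangle. \tag{7}$$

Bob uses $B_j=|\chi_j\rangle\langle\chi_j|$ for $j\le3$, and $B_{3+i}=\Gamma^{-1/2}v(\xi_i)v(\xi_i)^\dagger\Gamma^{-1/2}$. At $\delta=0$, outcome $3+i$ leaves Alice in the pure state proportional to $|{\uparrow}\rangle+\epsilon\bar\xi_i|{\downarrow}\rangle$, which we take as $\Pi_{3+i}$. The last sum in Eq. (3) then vanishes.

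Let $Q$ project onto $\Gamma^{-1/2}|m-1\rangle$. Then $\omega(Q)=t|{\downarrow}\rangle\langle{\downarrow}|$ with $t>0$, and

$$\mathcal NI_K=t\Big(g-\sum_{i=1}^N\frac{\epsilon^2|\xi_i|^2}{1+\epsilon^2|\xi_i|^2}\Big). \tag{8}$$

For any $g>0$ this is positive for small $\epsilon>0$, and it remains positive for small $\delta>0$. Appendix C proves locality when $g$, $\epsilon$, $\delta$ and $1/W$ are chosen sufficiently small, in this order.

***Robustness and limitations —*** Admixing a small amount of any separable state preserves both the local models and the violations. Since the separable states have nonempty interior, both theorems hold on open sets of states.

The violations are very small and we have not estimated $W$, so these states are not a proposal for present experiments. "Projective" refers to the four-level space: with a fifth, empty level, the POVM of Theorem 1 becomes a three-outcome projective measurement. The compression statements concern trace-preserving channels and do not cover postselection.

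In summary, a $(\frac12-\frac32)$ pair can be Bell nonlocal although it satisfies every Bell inequality under dichotomic or projective measurements. For larger qudits, detecting nonlocality can require all $d$ levels and of order $d^2$ outcomes. It remains open whether the first separation occurs for two qubits or for a qubit and a qutrit.

## Appendix A: Construction of the local models

By refining outcomes, we may assume that Alice's measurement $x$ has rank-one effects $w_a(1+\mathbf e_a\cdot\boldsymbol\sigma)$. Here $|\mathbf e_a|=1$, $\sum_aw_a=1$ and $\sum_aw_a\mathbf e_a=0$. The letter $C$ denotes constants independent of settings and outcomes.

A *response* is a function $0\le F(a|x)\le Cw_a$ whose mass $M(F)=\sum_aF(a|x)$ does not depend on $x$. A qubit operator $\Omega\ge0$ defines the response

$$p_\Omega(a|x)=w_a\operatorname{tr}[\Omega(1+\mathbf e_a\cdot\boldsymbol\sigma)].$$

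We write $p_j=p_{\Pi_j}$ and say that $F$ has *type $j$* if $F\le Cp_j$.

Let $\mathcal C_j(\theta)$ be the set of outcomes with $\mathbf e_a$ within angle $\theta$ of $-\mathbf s_j$, the direction forbidden by flag $j$. Define

$$F^{(j)}=\lim_{\theta\to0}\ \sup_x\sum_{a\in\mathcal C_j(\theta)}F(a|x).$$

For a measurement $y=\{B_b\}$ of Bob, put $\omega_b=\omega(B_b)$ and $\pi_{jb}=\langle\chi_j|B_b|\chi_j\rangle$. Then

$$\mathcal NP(a,b|x,y)=p_{\omega_b}(a|x)+W\sum_j\pi_{jb}\,p_j(a|x). \tag{A1}$$

Suppose that (A1) equals $\sum_\lambda R_{\lambda b}(y)G_\lambda(a|x)$, with fixed responses $G_\lambda$, coefficients $R_{\lambda b}\ge0$, and totals $R_\lambda=\sum_bR_{\lambda b}(y)$ independent of $y$. This is an HV model, as in Refs. [4,15]. The value $\lambda$ has probability $R_\lambda M(G_\lambda)/\mathcal N$, Alice answers according to $G_\lambda/M(G_\lambda)$, and Bob according to $R_{\lambda b}/R_\lambda$.

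**Lemma.** *Fix families of measurements for Alice and Bob, finitely many responses $U_k$, and constants $\mu,\nu,W_0>0$. Suppose that for every $y$ one can choose*

$$\Omega_b=\omega_b+\sum_j\eta_{jb}\Pi_j,\quad0\le\eta_{jb}\le W_0\pi_{jb},\qquad c_{kb}\ge0,\quad\sum_bc_{kb}=\mu,$$

*so that $F_b=p_{\Omega_b}-\sum_kc_{kb}U_k$ satisfies*

$$F_b(a|x)\ge\nu w_a\operatorname{tr}\Omega_b,\qquad\sum_jF_b^{(j)}-(n-1)M(F_b)\le-\nu\operatorname{tr}\Omega_b. \tag{A2}$$

*Then $\rho_W$ is local for these families for all sufficiently large $W$.*

*Proof. Step 1: reduction to finitely many responses.* We use a polytope approximation, in the spirit of Ref. [16]. The $p_\Omega$ and $U_k$ span a finite-dimensional space, with norm $\sup_{a,x}|F(a|x)|/w_a$. The functionals $M$ and $F^{(j)}$ are 1-Lipschitz in this norm.

Since $0\le F_b\le p_{\Omega_b}$, the points $F_b/\operatorname{tr}\Omega_b$ with $\Omega_b\ne0$ form a bounded set. Cover it by finitely many cubes of diameter at most $\nu/2n$, each meeting the set. By (A2), every vertex $H$ is a response with

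$$\sum_jH^{(j)}<(n-1)M(H).$$

Each $F_b$ is a nonnegative combination of these vertices, with coefficients summing to $\operatorname{tr}\Omega_b$.

*Step 2: splitting into types.* For a vertex $H$, let $H_j=\sup_x\sum_{a\in\mathcal C_j(\theta)}H(a|x)$. Choose $\theta>0$ so that the caps are disjoint and $\sum_jH_j\le(n-1)M(H)$. There are then masses $0\le m_j\le M(H)-H_j$ with $\sum_jm_j=M(H)$.

For each $x$, couple a label $j$ of mass $m_j$ to an outcome $a$ of mass $H(a|x)$, forbidding $a\in\mathcal C_j(\theta)$. Such a coupling exists by the weighted Hall theorem. A single label has enough allowed mass by the choice of $m_j$, and any two labels together allow every outcome.

The part of $H$ with label $j$ has mass $m_j$ and vanishes on $\mathcal C_j(\theta)$. It has type $j$, because $p_j\ge w_a(1-\cos\theta)$ outside that cap.

Adding the unused terms $(W_0\pi_{jb}-\eta_{jb})p_j$, we have written (A1) at $W=W_0$ as $\sum_\lambda R_{\lambda b}(y)G_\lambda$ plus the terms $\sum_kc_{kb}U_k$. The list $G_\lambda$ is finite, each member has an assigned type, and the totals $R_\lambda(y)$ are uniformly bounded.

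*Step 3: equalizing the totals.* Fix $y_0$, and set

$$\Delta_\lambda=R_\lambda(y_0)-R_\lambda(y),\qquad E_j=\sum_{\lambda\text{ assigned type }j}\Delta_\lambda G_\lambda.$$

Alice's marginal and the totals of the $U_k$ do not depend on $y$, so $\sum_jE_j=0$.

Let $u$ be the response of unit mass that is proportional to $w_a$ on the outcomes with $e_{az}\ge-h/2$ and zero elsewhere. Those outcomes have total weight at least $h/(2+h)$, and on them $p_j\ge w_ah^2/8$. Thus $u$ has every type. Define

$$X_{jk}=\frac{E_jp_k-E_kp_j}{\sum_lp_l},\qquad E_{jk}=X_{jk}-u\sum_aX_{jk}(a|x)+u\,\frac{M(E_j)-M(E_k)}n.$$

Then $E_{kj}=-E_{jk}$ and $\sum_kE_{jk}=E_j$. Each $E_{jk}$ is linear in $\Delta$, has an $x$-independent sum, and is bounded in modulus by $C\min(p_j,p_k)$.

Any function $X$ with the last two properties is a difference of two responses having both types $j$ and $k$. To see this, add $[C-\sum_aX_-(a|x)]u$ to its positive and negative parts $X_\pm$. Apply this to a basis of the vectors $\Delta$ and append the resulting responses to the list, with $R_{\lambda b}=\Delta_\lambda=0$. Use opposite coefficients for $E_{jk}$ and $E_{kj}$.

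The identities $E_j-\sum_kE_{jk}=0$ now become relations $\sum_\lambda\Delta_{j\lambda}G_\lambda=0$ among responses of type $j$. Their coefficients are bounded uniformly in $y$, and $\sum_j\Delta_{j\lambda}=\Delta_\lambda$.

Finally, for each $j$ append the response $Cp_j-\sum_{\lambda\text{ of type }j}G_\lambda$, with $C$ large. This gives $p_j=\sum_\lambda\gamma_{j\lambda}G_\lambda$, with $\gamma_{j\lambda}\ge0$ and with $\gamma_{j\lambda}>0$ wherever $\Delta_{j\lambda}$ can be nonzero. For large $W$, all coefficients in

$$(W-W_0)p_j=\sum_\lambda[(W-W_0)\gamma_{j\lambda}+\Delta_{j\lambda}]G_\lambda$$

are nonnegative. Multiply by $\pi_{jb}$, sum over $j$, and add the expansion of Step 2. The result is (A1) at weight $W$. Each $U_k$ has total $\mu$ and each $G_\lambda$ has total $R_\lambda(y_0)+(W-W_0)\sum_j\gamma_{j\lambda}$, independently of $y$. ∎

## Appendix B: Local model for the $(\frac12-\frac32)$ state

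Two-outcome POVMs are mixtures of projective measurements, so they need no separate treatment. Alice's responses are now functions of a direction $\mathbf e$. Write

$$\omega_b=\tfrac{t_b}2[1+(1-\delta)\boldsymbol\phi_b\cdot\boldsymbol\sigma],\qquad|\boldsymbol\phi_b|\le1,$$

and let $z_b$ be the $z$ component of $\boldsymbol\phi_b$. Then $\sum_bt_b=1$ and $\sum_bt_bz_b=r$. From $1+\boldsymbol\phi_b\cdot\mathbf e\ge|\mathbf e+\boldsymbol\phi_b|^2/2$ we get

$$p_{\omega_b}(\mathbf e)\ge t_b\Big[\frac h4+\frac{(e_z+z_b)^2}5\Big]. \tag{B1}$$

### 1. The responses $U_k$

For $k=0,\dots,32$ and $e_z>0$, let $U_k(\mathbf e)=1$ if $2h<e_z\le k/32$, and $U_k(\mathbf e)=0$ otherwise. Set $U_k(-\mathbf e)=1-U_k(\mathbf e)$, and $U_k=1/2$ on the equator. Take $\mu=h/16$ and $\gamma=1/200$.

Say that $U_k$ *fits* outcome $b$ if

$$z_b<-k/32-\gamma\qquad\text{or}\qquad2h+\gamma<z_b\le k/32-\gamma.$$

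In either case $U_k$ vanishes where $|e_z+z_b|\le\gamma$, so $U_k\le(e_z+z_b)^2/\gamma^2$. Since $\gamma^2/10=25h$, Eq. (B1) gives the following rule.

**(R)** A nonnegative combination of the $U_k$ is at most $p_{\omega_b}/2$ if its fitting terms have total weight at most $25ht_b$ and its other terms have total weight at most $ht_b/8$.

First assign to each outcome $b$ the weight $\mu t_b$ of every $U_k$ with $k\le32\zeta_b$, where $\zeta_b=\max(0,-z_b)$. This uses at most $\mu$ of each $U_k$. At most one of the assigned responses does not fit $b$, so (R) applies.

The number of assigned responses is $\lfloor32\zeta_b\rfloor+1\ge16\zeta_b+1/2$. However the remainder is distributed, we therefore have

$$c_b:=\sum_kc_{kb}\ge ht_b(\zeta_b+1/32).$$

All $U_k$ equal 1 near $-\mathbf s_1$ and $-\mathbf s_2$, and $1-\Pi_1-\Pi_2=-h\sigma_z$. Hence

$$F_b^{(1)}+F_b^{(2)}-M(F_b)=-h\operatorname{tr}(\Omega_b\sigma_z)-c_b\le-h^2\operatorname{tr}\Omega_b.$$

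This is the second condition in (A2). It remains to distribute the rest of the $U_k$, of total weight at most $33\mu<2.1h$, while keeping $F_b$ positive.

### 2. Distribution of the remainder

Set $\kappa=10^{-9}$ and $W_0=2/\kappa$. We treat three cases.

*Case (a): two outcomes $b_\pm$ have $t_{b_\pm}\ge1/7$, $z_{b_+}\ge0.009$ and $z_{b_+}+z_{b_-}\le0.021$.*

Take $\Omega_b=\omega_b$. The response $U_k$ fits $b_+$ if $k/32\ge z_{b_+}+\gamma$, and fits $b_-$ if $k/32<-z_{b_-}-\gamma$. The gap between these ranges has length at most $0.031<1/32$, so at most one $k$ fits neither.

Share the remainder of that $U_k$ among all outcomes in proportion to $t_b$. Give every other remainder to an outcome $b_\pm$ that it fits. Non-fitting weights are then at most $2\mu t_b=ht_b/8$. Fitting weights are at most $2.1h\le25ht_b$ for $b_\pm$, and at most $2.1ht_b$ for the other outcomes. By (R), $F_b\ge p_{\Omega_b}/2$.

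*Case (b): every outcome has a flag $j(b)$ with $\pi_{j(b)b}\ge\kappa t_b/2$.*

Take $\Omega_b=\omega_b+t_b\Pi_{j(b)}$. With $\mathbf v_b=(1-\delta)\boldsymbol\phi_b$,

$$\lambda_{\min}(\Omega_b)=t_b\big(1-\tfrac12|\mathbf v_b+\mathbf s_{j(b)}|\big)\ge\tfrac18t_b|\mathbf v_b-\mathbf s_{j(b)}|^2.$$

Keeping only the $z$ component and using convexity,

$$\sum_b\lambda_{\min}(\Omega_b)\ge\tfrac18[(1-\delta)r-h]^2>100h.$$

*Case (c): $\sum_b\min(\pi_{1b},\pi_{2b})\ge1/10$.*

Take $\Omega_b=\omega_b+\min(\pi_{1b},\pi_{2b})(\Pi_1+\Pi_2)$. Then $\sum_b\lambda_{\min}(\Omega_b)\ge(1-h)/10>100h$.

In cases (b) and (c), share all remainders in proportion to $\lambda_{\min}(\Omega_b)$. Outcome $b$ receives weight at most $\lambda_{\min}(\Omega_b)/4\le p_{\Omega_b}/4$, so $F_b\ge p_{\Omega_b}/4$.

In all three cases $\lambda_{\min}(\Omega_b)\ge\delta\operatorname{tr}\Omega_b/4$. Thus (A2) holds with $\nu=h^2$.

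### 3. Every listed measurement falls into one case

Refine a projective measurement to an orthonormal basis. If each basis vector has $\pi_{1b}+\pi_{2b}\ge\kappa$, case (b) applies.

Otherwise one basis vector has a component of squared norm above $1-\kappa$ in $\operatorname{span}(|0\rangle,|1\rangle)$, along a unit vector $\beta$. The other three have total squared overlap below $\kappa$ with $\beta$, and equal to 1 with the orthogonal vector $\beta^\perp$ of that plane. One of them therefore has squared overlap at least $1/3$ with $\beta^\perp$. Both selected outcomes have $t_b\ge(1-r)/6>1/7$.

A rank-one block $B_b'$ whose Bloch vector has $z$ component $c$ gives $z_b=z(c)=(r+c)/(1+rc)$. For $c\in[0,1]$,

$$z(c)\ge r,\qquad z(c)+z(-c)=\frac{2r(1-c^2)}{1-r^2c^2}\le2r.$$

The two selected blocks have opposite values of $c$ up to an error $2\sqrt{3\kappa}$. As $|z'|<2$, this changes $z$ by less than $10^{-3}$. Hence case (a) applies.

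Now let Bob apply a channel to a qubit, followed by a POVM $\{M_b\}$. Let $\varsigma_1,\varsigma_2$ be the images of the flags, with Bloch vectors $\mathbf u_1,\mathbf u_2$. If $\varsigma_1+\varsigma_2\ge1/2$, then $\pi_{1b}+\pi_{2b}\ge\operatorname{tr}M_b/2\ge t_b/2$, and case (b) applies.

Otherwise $|\mathbf u_1+\mathbf u_2|>1$, so $|\mathbf u_1-\mathbf u_2|<\sqrt3$. The trace distance between $\varsigma_1$ and $\varsigma_2$ is then below $\sqrt3/2<9/10$, and case (c) applies. The Lemma completes the proof of Theorem 1. ∎

## Appendix C: Local model for larger qudits

### 1. Choice of the points $\xi_i$

We use a rank bound of the kind used for product-state decompositions [17]. Put $m_1=\lfloor(m-1)/2\rfloor$ and $m_2=m-1-m_1$, and define

$$Y(\xi)=(\xi^p\bar\xi^{\,q})_{0\le p\le m_1,\ 0\le q\le m_2}.$$

The monomials are independent functions, so these vectors span a space of dimension $\lfloor(m+1)^2/4\rfloor\ge N+1$. Let $Y(\infty)$ be the unit vector with index $(m_1,m_2)$, and let $v(\infty)=|m-1\rangle$. Choose the $\xi_i$ so that $Y(\xi_1),\dots,Y(\xi_N),Y(\infty)$ are linearly independent.

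The linear map $\mathcal R(X)_{(p,q),(p',q')}=X_{p+q',\,q+p'}$ sends $v(\xi)v(\xi)^\dagger$ to $Y(\xi)Y(\xi)^\dagger$, also for $\xi=\infty$. Thus $\mathcal R(\Gamma)$ has rank $N$, and its range does not contain $Y(\infty)$. This proves the following property.

**(P)** Every expansion of $\Gamma$ as a positive combination of matrices $v(\xi)v(\xi)^\dagger$ has at least $N$ terms, and none has $\xi=\infty$.

### 2. The listed measurements leave Alice in mixed states

Let $\mathcal B$ be the compact set of POVMs with $d^2$ effects, zeros allowed, that have at most $K-1$ nonzero effects or satisfy $\sum_b\|B_b\|\le d-1$.

It suffices to treat $\mathcal B$. After a channel $\Lambda$ to $d-1$ levels we may take the POVM $\{M_b\}$ to have at most $(d-1)^2$ effects [14], and

$$\sum_b\|\Lambda^*(M_b)\|\le\sum_b\operatorname{tr}M_b=d-1.$$

Take $W_0=3$ and

$$\Omega_b=\omega_b+\epsilon^2\sum_j\min(\pi_{jb},\operatorname{tr}B_b')\,\Pi_j+\sum_{j<k}\min(\pi_{jb},\pi_{kb})(\Pi_j+\Pi_k).$$

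Let $\omega_b^*$ be the value of $\omega_b$ at $\epsilon=1$, $\delta=0$. With $S=\operatorname{diag}(1,\epsilon)$, we have $\omega_b=S\omega_b^*S+\delta(\operatorname{tr}B_b')\,1$. Put $\tilde\Pi_j=\operatorname{diag}(\epsilon,1)\,\Pi_j\operatorname{diag}(\epsilon,1)$, so that $S\tilde\Pi_jS=\epsilon^2\Pi_j$.

For small $g$ and $\epsilon$, $\lambda_{\min}(\Pi_j+\Pi_k)\ge1/3\ge\epsilon^2$. It follows that $\lambda_{\min}(\Omega_b)\ge\epsilon^2\ell_b$, where

$$\ell_b=\lambda_{\min}\Big(\omega_b^*+\sum_j\min(\pi_{jb},\operatorname{tr}B_b')\,\tilde\Pi_j\Big)+\sum_{j<k}\min(\pi_{jb},\pi_{kb}).$$

This quantity is continuous in $B_b$, $\epsilon$ and $g$, including at $\epsilon=g=0$, where $\tilde\Pi_j=|{\downarrow}\rangle\langle{\downarrow}|/3$.

Suppose that all $\ell_b$ vanish at $\epsilon=g=0$. Then each outcome has $\pi_{jb}>0$ for at most one $j$, and each $\omega_b^*$ has rank at most one.

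Let $\beta$ lie in the range of $B_b'$ and put $u=\Gamma^{1/2}\beta$. The vectors $\bar u_l|{\uparrow}\rangle+\bar u_{l+1}|{\downarrow}\rangle$ all lie in the range of $\omega_b^*$. If that range is spanned by $|{\uparrow}\rangle+\bar\xi|{\downarrow}\rangle$, then $u\propto v(\xi)$. If it is spanned by $|{\downarrow}\rangle$, then $u\propto v(\infty)$.

Each nonzero $\Gamma^{1/2}B_b'\Gamma^{1/2}$ is therefore a multiple of some $v(\xi)v(\xi)^\dagger$, and $\xi=\infty$ if the outcome contains a flag. These matrices sum to $\Gamma$. By (P), the outcomes containing a flag have $B_b'=0$, and there are at least $N$ other nonzero outcomes.

The POVM thus has at least $N+3=K$ nonzero effects. Since the nonzero $B_b'$ have rank one, it also satisfies

$$\sum_b\|B_b\|\ge\sum_{j,b}\pi_{jb}+\sum_b\operatorname{tr}B_b'=d.$$

It cannot belong to $\mathcal B$. By compactness there is an $L>0$, independent of $g$, $\epsilon$ and $\delta$, such that for all small $g$ and $\epsilon$,

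$$\sum_b\lambda_{\min}(\Omega_b)\ge L\epsilon^2\qquad\text{on }\mathcal B. \tag{C1}$$

### 3. Verification of the Lemma

We use a single response $U$. Let $Z_x$ be the total weight of the outcomes with $e_{az}\le1/6$. Set $U(a|x)=w_a/Z_x$ on those outcomes and zero elsewhere. From $\sum_aw_ae_{az}=0$ we get $Z_x\ge1/7$, so $U\le7w_a$.

Let $F=p_\Omega-cU\ge0$ and $P_j=\operatorname{tr}[\Omega(1-\Pi_j)]$. We claim that

$$504c\le P_j\quad\Longrightarrow\quad F^{(j)}\le P_j-c. \tag{C2}$$

Let $s$ be the total weight of $\mathcal C_j(\theta)$, which lies in the support of $U$ for small $\theta$. Put $T=1-s(1+\cos\theta)$. Since $h\ge1/3$, we have $1-\mathbf e_a\cdot\mathbf s_j\ge1/72$ on that support.

The identity $\sum_aw_a(1-\mathbf e_a\cdot\mathbf s_j)=1$ then gives $Z_x-s\le72T$, and hence $0\le1-s/Z_x\le504T$. Consequently

$$\sum_{a\in\mathcal C_j(\theta)}F(a|x)\le(1-T)P_j-c+504cT+O(\theta),$$

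uniformly in $x$. This proves (C2).

Assign to outcome $b$ the initial weight

$$c_b^0=\max\big(0,\ 2g\,\Omega_b^{\downarrow\downarrow}-\Omega_b^{\uparrow\uparrow}\big).$$

The flag terms contribute negatively to this expression, so for small $\delta$,

$$\sum_bc_b^0\le2g(\epsilon^2\operatorname{tr}\Gamma+m\delta)\le\mu:=4g\epsilon^2\operatorname{tr}\Gamma.$$

Share the remainder of $\mu$ in proportion to $\lambda_{\min}(\Omega_b)$. By (C1), the final weights satisfy

$$c_b^0\le c_b\le c_b^0+\frac{4g\operatorname{tr}\Gamma}L\,\lambda_{\min}(\Omega_b).$$

We always have $P_j\ge\lambda_{\min}(\Omega_b)$ and $p_{\Omega_b}\ge2w_a\lambda_{\min}(\Omega_b)$. If $c_b^0>0$, the Bloch vector of $\Omega_b$ is within $O(\sqrt g)$ of $-\hat{\mathbf z}$. In that case $P_j\ge\operatorname{tr}\Omega_b/2$, and $p_{\Omega_b}\ge w_a\operatorname{tr}\Omega_b/2$ on the support of $U$, while $c_b^0\le2g\operatorname{tr}\Omega_b$.

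For $g$ small in terms of $\Gamma$ and $L$ only, these bounds give $504c_b\le P_j$ and $c_bU\le p_{\Omega_b}/2$. Thus $F_b\ge w_a\lambda_{\min}(\Omega_b)$, and Eqs. (6) and (C2) yield

$$\sum_jF_b^{(j)}-2M(F_b)\le g\,\Omega_b^{\downarrow\downarrow}-(1+g)\Omega_b^{\uparrow\uparrow}-c_b\le-g\operatorname{tr}\Omega_b.$$

Finally, write $J_b=\sum_{j<k}\min(\pi_{jb},\pi_{kb})$. Then

$$\lambda_{\min}(\Omega_b)\ge\delta\operatorname{tr}B_b'+J_b/3,\qquad\operatorname{tr}\Omega_b\le C(\operatorname{tr}B_b'+J_b).$$

Both conditions in (A2) therefore hold with a uniform $\nu>0$. The Lemma and Eq. (8) prove Theorem 2. ∎
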